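\documentclass[12pt,leqno,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of logarithmic stability for a rigid inclusion
in an isotropic Kirchhoff-Love plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Morassi, Rosset and Vessella, one boundary measurement
determines a rigid inclusion in a non-homogeneous isotropic plate with
logarithmic stability. We give a short proof that assumes no result of
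unique continuation. Suitable combinations of the derivatives of a
clamped solution are real on the boundary of the inclusion and satisfy
a first order inequality for the Cauchy-Riemann operator. One
integration by parts then provides all the unique continuation that is
needed, both in the interior and at the curved boundary.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}:
Primary 35R30. Secondary 35B60, 35J40, 74K20.

\medskip
\noindent\textbf{Keywords}: Kirchhoff-Love plate, rigid inclusion,
logarithmic stability, Cauchy-Riemann operator, Carleman estimate.
\end{abstract}

\section{Introduction}

This paper concerns an inverse problem of non-destructive testing. A
thin elastic plate contains an unknown rigid inclusion, a couple field
acts on its edge, and the inclusion is to be recovered from the
deflection and the slope observed on part of that edge. For isotropic
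plates, Morassi, Rosset and Vessella \cite{MRV19} proved that the
inclusion depends on the measurement with a logarithmic modulus of
continuity. Our purpose is to give a simpler proof of their theorem.

Let $\Omega\subset\R^2$ be the middle surface of the plate,
$D\Subset\Omega$ the inclusion, $\PP$ the plate tensor and $\hM$ the
couple field. Once the rigid motion of $D$ has been subtracted, the
deflection $w$ solves
\begin{equation}\label{eq:bvp}
\left\{
\begin{array}{ll}
Lw:=\dv\dv(\PP\nabla^2w)=0, & \text{in }\Omega\setminus\overline D,\\[2pt]
(\PP\nabla^2w)n\cdot n=-\hM_n, & \text{on }\partial\Omega,\\[2pt]
\dv(\PP\nabla^2w)\cdot n+\partial_\tau\big((\PP\nabla^2w)n\cdot\tau\big)
 =\partial_\tau\hM_\tau, & \text{on }\partial\Omega,\\[2pt]
w=\partial_nw=0, & \text{on }\partial D.
\end{array}\right.
\end{equation}
Here $n$ is the outer unit normal, $\tau$ is obtained by turning $n$
counterclockwise through a right angle, and $\hM=\hM_\tau n+\hM_n\tau$.
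Suppose that two inclusions $D_1$, $D_2$ produce measurements which
agree, modulo affine functions, up to an error $\epsilon$. The theorem
states that their Hausdorff distance satisfies
\[
 d_{\mathcal H}(\overline{D_1},\overline{D_2})\le C|\log\epsilon|^{-\eta},
\]
see Theorem \ref{theo:main}. For the analogous second order problem
this type of estimate is known to be optimal \cite{DR}.

The general strategy, which we retain, is due to Alessandrini, Beretta,
Rosset and Vessella \cite{ABRV}. One bounds the energy of the first
solution in $D_2\setminus D_1$ from above in terms of $\epsilon$, and
from below by a power of the distance between the inclusions. For
plates, the upper bound and an exponential lower bound were obtained in
\cite{MRV12}, and they gave a log-log estimate. The polynomial lower
bound used in \cite{MRV19} comes from the three spheres inequality at
the boundary of Alessandrini, Rosset and Vessella \cite{ARV}. Its proof
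combines a conformal flattening of $\partial D$, a reflection of the
solution, the Carleman estimate for $\Delta^2$ of \cite{MRV07}, and
Hardy's inequality. The later doubling inequality \cite{MRV20} is
proved by the same scheme. Carleman estimates for $\Delta^2$ up to a
smooth clamped boundary, in any dimension, have been obtained by
microlocal methods by Le Rousseau and Robbiano \cite{LR} and, with
singular weights, by Liu, Tian and Yang \cite{LTY}.

We use none of these results. For a solution $u$, the vector
$(4\partial^2u,\Delta u,\partial\Delta u)$ satisfies an inequality
$|\db Z|\le C|Z|$. Near $\partial D$ we add one more component and
recombine, so that $Z$ becomes real on $\partial D$. The price is a
single extra term $|\partial Z_1|$ in the inequality, and this term is
absorbed by using the elementary weighted identity for $\db$ with two
neighbouring exponents. The outcome is Proposition \ref{prop:three},
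which treats discs near to and far from $\partial D$ at once. As a
result the final argument needs just one disc in $D_2\setminus D_1$,
and the auxiliary distances of \cite{MRV19} disappear. We also avoid
the regularity theory for the Neumann problem on $\partial\Omega$ and
the Lipschitz regularity of $\partial(D_1\cup D_2)$. The only outside
tools are textbook facts on Sobolev spaces and the elliptic estimates
stated in Section \ref{sec:standard}.

Several ingredients have earlier sources. First order complex systems
and the weighted identity for $\db$ are classical \cite{Ca,Ve,Ho}. The
additional component of $Z$ is modelled on the reflection formula of
Poritsky and Duffin \cite{Po,Du}, which is also the starting point of
\cite{ARV}. Our weight is a convexified logarithm, as in
\cite{MRV07,ARV}, corrected by the distance from $D$; a correction of
this kind appears in \cite{LTY}. Reducing the Cauchy problem to an
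interior estimate by extension is a device found in \cite{ARRV}. The
trace inequality \eqref{eq:trace} and the idea of Proposition
\ref{prop:energy} come from \cite{MRV12}; we include their proofs.

Section \ref{sec:notation} fixes the notation and the hypotheses. In
Section \ref{sec:main} we state the theorem, prove five propositions,
and deduce the theorem from the last three.

\section{Notation}\label{sec:notation}

We write $B_r(x)$ for the open disc with centre $x$ and radius $r$,
$\mathcal A$ for the space of affine functions, and
\[
 \Omega_\rho=\{x\in\Omega:\dist(x,\partial\Omega)>\rho\},\qquad
 \delta(x)=\dist(x,D).
\]
We identify $x\in\R^2$ with $z=x_1+ix_2$ and put
$\partial=\frac12(\partial_1-i\partial_2)$,
$\db=\frac12(\partial_1+i\partial_2)$, so that $\Delta=4\partial\db$.

A portion of the boundary of a domain is of \emph{class $C^{k,\alpha}$
with constants $r_0$, $M_0$} if each of its points $P$ is the origin of
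Cartesian coordinates with the following property. Inside the rectangle
$\mathcal R(P)=(-r_0,r_0)\times(-2M_0r_0,2M_0r_0)$ the domain is the
epigraph of a function that vanishes at $0$ together with its
derivative and has $C^{k,\alpha}$ norm at most $M_0r_0$. All norms are
made dimensionally homogeneous by powers of $r_0$, as in
\cite[Remark 2.1]{MRV12}.

\subsection{A priori information}\label{sec:apriori}

\noindent{\it i) The domain and the inclusion.}
Let $r_0,M_1>0$, $M_0\ge\frac12$, $0<\alpha\le1$ and $0<\delta_0<1$.
The domain $\Omega$ has diameter at most $M_1r_0$. An \emph{inclusion}
is a simply connected domain $D\subset\Omega$ with
$\dist(D,\partial\Omega)\ge r_0$. Measurements are taken on an open arc
$\Sigma$ of a component $\Gamma$ of $\partial\Omega$. The curves
$\partial\Omega$, $\Sigma$, $\partial D$ are of class $C^{2,1}$,
$C^{3,1}$, $C^{6,\alpha}$ respectively, with constants $r_0$, $M_0$.
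For some $P_0\in\Sigma$,
\begin{equation}\label{eq:Sigma}
 \partial\Omega\cap\mathcal R(P_0)\subset\Sigma,\qquad
 |\Sigma|\le(1-\delta_0)|\Gamma|.
\end{equation}

\noindent{\it ii) The boundary data.}
The field $\hM\in L^2(\partial\Omega,\R^2)$ has compact support in
$\Sigma$, $(\hM_n,\partial_\tau\hM_\tau)\not\equiv0$, and, for a given
$F>0$,
\begin{equation}\label{eq:M}
 \int_{\partial\Omega}\hM=0,\qquad
 \|\hM\|_{L^2(\partial\Omega)}\le F\|\hM\|_{H^{-1/2}(\partial\Omega)}.
\end{equation}

\noindent{\it iii) The elasticity tensor.}
For a symmetric matrix $X$,
\[
 \PP X=B\big[(1-\nu)X+\nu(\operatorname{tr}X)I\big],\qquad
 B=\frac{h^3E}{12(1-\nu^2)},
\]
where $h$ is the thickness, regarded as fixed,
$E=\mu(2\mu+3\lambda)/(\mu+\lambda)$ and
$\nu=\lambda/(2\mu+2\lambda)$. The Lam\'e moduli satisfy
\begin{equation}\label{eq:Lame}
 \mu\ge\alpha_0>0,\qquad 2\mu+3\lambda\ge\gamma_0>0,\qquad
 \|\lambda\|_{C^4(\overline\Omega)},\ \|\mu\|_{C^4(\overline\Omega)}\le\Lambda_0.
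\end{equation}
In particular $\PP$ is symmetric and uniformly positive definite on
symmetric matrices.

The \emph{a priori data} are $\alpha_0$, $\gamma_0$, $\Lambda_0$,
$\alpha$, $M_0$, $M_1$, $\delta_0$, $F$. The letters $C$, $c$, $\theta$
denote positive constants depending only on them, which may vary
between occurrences. A subscript indicates a further dependence.

\begin{rem}
In \cite{MRV19}, $\Sigma$ is called an open portion of
$\partial\Omega$, and \eqref{eq:Sigma} is written with
$|\partial\Omega|$ in place of $|\Gamma|$. For an arc of a connected
boundary this is the same condition. In general it has to be read as
above, so that $\Sigma$ leaves a definite gap in $\Gamma$. Indeed, a
constant twisting moment on a closed curve does not affect
\eqref{eq:bvp}; if it were admissible, it could make the right-hand
side of \eqref{eq:main} below arbitrarily small.
\end{rem}

\subsection{Standard facts}\label{sec:standard}

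By scaling and linearity we assume in all proofs that $r_0=1$ and
$\|\hM\|_{H^{-1/2}(\partial\Omega)}=1$.

Fix $\rho_0\in(0,\frac18]$, depending only on the a priori data, such
that normal coordinates are defined, with uniform bounds, up to
distance $2\rho_0$ on both sides of $\partial\Omega$ and of
$\partial D$. We use the following consequences.
\begin{itemize}
\item The signed distance from $\partial D$, which equals $\delta$
outside $D$, has bounded $C^3$ norm in that neighbourhood of
$\partial D$.
\item Both boundaries have tangent discs of radius $\rho_0$ on either
side. Every point of $\overline D$ lies in a closed disc of radius
$\rho_0$ contained in $\overline D$.
\item For $0<t\le\rho_0$ the ring $\{t<\delta<2t\}$ is connected and has
area at most $Ct$, and the set $V_t=\{x\in\Omega_t:\delta(x)>t\}$ is
connected.
\end{itemize}
We extend $\lambda$ and $\mu$ across $\partial\Omega$. Decreasing
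$\rho_0$, we may suppose that \eqref{eq:Lame} holds, with comparable
constants, in the $\rho_0$-neighbourhood of $\Omega$. A \emph{solution}
is a real function with $Lu=0$ in an open subset of this neighbourhood.
On expanding $L$, the equation becomes
\begin{equation}\label{eq:nondiv}
 \Delta^2u=a\cdot\nabla\Delta u+b\cdot\nabla^2u,\qquad
 \|a\|_{C^3}+\|b\|_{C^2}\le C,
\end{equation}
with $a=-2\nabla B/B$ and $b=-[\nabla^2(B-B\nu)+\Delta(B\nu)I]/B$.

Let $m=\hM_\tau\tau-\hM_nn$. This is $\hM$ turned through a right
angle, so it has the same norms and zero mean. The weak solution $w$ of
\eqref{eq:bvp}, extended by zero in $D$, belongs to $H^2(\Omega)$ and
satisfies
\begin{equation}\label{eq:weak}
 \int_\Omega\PP\nabla^2w\cdot\nabla^2\phi=\int_{\partial\Omega}m\cdot\nabla\phi
 \quad\text{for all $\phi\in H^2(\Omega)$ that are affine in $D$.}
\end{equation}
For $\phi=0$ in $D$ this is the definition of weak solution, and for
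$\phi\in\mathcal A$ both sides vanish.

Finally we recall the interior and Dirichlet estimates for elliptic
equations \cite{Ag,ADN}. If $u\in L^2(B_r(x))$, $r\le1$, is a solution
in the sense of distributions, then $u\in C^5(B_r(x))$ and, for
$2\le j\le4$,
\begin{equation}\label{eq:int}
 r^j\sup_{B_{r/2}(x)}|\nabla^ju|\le
 C\min\big\{r^{-1}\|u\|_{L^2(B_r(x))},\ r\|\nabla^2u\|_{L^2(B_r(x))}\big\}.
\end{equation}
The second bound is the first one applied to $u$ minus an affine
function. For the solution of \eqref{eq:bvp} and $\rho>0$,
\begin{equation}\label{eq:reg}
 \|w\|_{H^2(\Omega)}\le C,\qquad
 \|w\|_{C^5(\overline{\Omega_\rho}\setminus D)}\le C_\rho .
\end{equation}

\section{Statement and proof of the main result}\label{sec:main}

\begin{theo}[Stability \cite{MRV19}]\label{theo:main}
Under the assumptions of Section \ref{sec:apriori}, let $w_1$, $w_2$
solve \eqref{eq:bvp} for two inclusions $D_1$, $D_2$. Suppose that
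$\epsilon>0$ and
\begin{equation}\label{eq:data}
 \min_{g\in\mathcal A}\Big\{\|w_1-w_2-g\|_{L^2(\Sigma)}
 +r_0\|\partial_n(w_1-w_2-g)\|_{L^2(\Sigma)}\Big\}\le\epsilon .
\end{equation}
Then
\begin{equation}\label{eq:main}
 d_{\mathcal H}(\overline{D_1},\overline{D_2})\le
 r_0\,\omega\bigg(\frac{\epsilon}{r_0^2\|\hM\|_{H^{-1/2}(\partial\Omega)}}\bigg),
\end{equation}
where $\omega(t)=C[\log(e+1/t)]^{-\eta}$, $\omega(0)=0$, and $C,\eta>0$
depend only on the a priori data. In particular $\omega$ is continuous
and increasing on $[0,\infty)$, and $\omega(t)\le C|\log t|^{-\eta}$
for $0<t<1$.
\end{theo}

All the unique continuation used in the proof is contained in the next
proposition.

\begin{prop}[Three Spheres Inequality up to the Boundary]\label{prop:three}
There is $R\in(0,\rho_0/2]$, depending only on the a priori data, with
the following property. Let $D$ be an inclusion or the empty set, let
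$O=B_R(x_0)\setminus\overline D$, and let $B_r(x_0)\subset O$ with
$0<r\le R/8$. Let $u\in C^5(\overline O)$ be a solution in $O$ with
$u=|\nabla u|=0$ on $\partial D\cap B_R(x_0)$. Then, for every $s\ge0$,
\begin{equation}\label{eq:three}
 \|\nabla^2u\|_{L^2(O\cap B_{R/8}(x_0))}\le
 C\Big(\frac Rr\Big)^{s+3}\|\nabla^2u\|_{L^2(B_r(x_0))}
 +C2^{-s}\|\nabla^2u\|_{C^2(\overline O)} .
\end{equation}
\end{prop}

\begin{proof}
Take $x_0=0$ and write $B_\rho=B_\rho(0)$.

\medskip\noindent\emph{Step 1: a first order system.}
We construct a complex vector $Z=(Z_1,Z_2,\dots)$ of class
$C^1(\overline O)$, real on $\partial D\cap B_R$, such that
$|\nabla^2u|\le|Z|\le C\sum_{j=2}^4|\nabla^ju|$ and
\begin{equation}\label{eq:system}
 |\db Z_1|\le A|Z|,\qquad |\db Z|\le A\big(|Z|+|\partial Z_1|\big).
\end{equation}
Here $A\ge1$ depends only on the a priori data, and not on
$R\le\rho_0/2$. Put
\[
 p=4\partial^2u,\qquad v=\Delta u,\qquad q=\partial v,\qquad U=(p,v,q).
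\]
Since $u$ is real, $|p|^2+v^2=2|\nabla^2u|^2$ and
\[
 \db p=q,\qquad \db v=\bar q,\qquad \db q=\tfrac14\Delta^2u .
\]
By \eqref{eq:nondiv}, $\db q$ is a linear combination of
$p,\bar p,v,q,\bar q$ whose coefficients are bounded in $C^1$. As
$\partial\bar p$ and $\partial\bar q$ are the conjugates of $\db p$ and
$\db q$, it follows that
\begin{equation}\label{eq:U}
 |\db U|\le C|U|,\qquad
 |\partial\db q|\le C\big(|U|+|\partial p|+|\partial q|\big).
\end{equation}
If $\partial D$ does not meet $B_R$, we take $Z=U$, and we replace
$\delta$ by $0$ in the rest of the proof.

Otherwise $\delta\le2R\le\rho_0$ in $O$. Let $\zeta=2\db\delta$, which
is the unit vector $\nabla\delta$ written as a complex number. On
$\partial D$ we have $\nabla u=0$, hence
$\nabla^2u=v\,\nabla\delta\otimes\nabla\delta$, that is,
\begin{equation}\label{eq:bc1}
 \zeta^2p=v\quad\text{on }\partial D .
\end{equation}
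The operator $T=\zeta\partial-\bar\zeta\db$ is $-i$ times the
derivative in the direction $i\zeta$, which is tangent to $\partial D$.
Applying it to \eqref{eq:bc1} gives
\begin{equation}\label{eq:bc2}
 \zeta^3\partial p-2\zeta q+T(\zeta^2)p=-\overline{\zeta q}
 \quad\text{on }\partial D .
\end{equation}
We extend the left-hand side to $O$ by
\[
 Q=\zeta^3\partial p-2\zeta q+T(\zeta^2)p-2\delta\zeta^2\partial q .
\]
The last term is there to produce a cancellation. Since
$\db\partial p=\partial q$ and $2\db\delta=\zeta$, the two terms
$\pm\zeta^3\partial q$ in $\db Q$ cancel, and \eqref{eq:U} yields
\[
 |\db Q|\le C\big(|U|+|\partial p|+\delta|\partial q|\big)
 \le C\big(|U|+|\partial p|+|Q|\big).
\]
For the second inequality we solved the definition of $Q$ for
$\delta\,\partial q$. Now set
\[
 Z=\big(\zeta^2p,\ v,\ \zeta q-Q,\ i(\zeta q+Q)\big).
\]
By \eqref{eq:bc1} and \eqref{eq:bc2}, $Z$ is real on $\partial D$.
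Moreover $|Z|^2=|p|^2+v^2+2|q|^2+2|Q|^2$ and
$|\partial p|\le|\partial Z_1|+C|Z|$. Thus \eqref{eq:system} holds.

\medskip\noindent\emph{Step 2: a weighted estimate for $\db$.}
For a large constant $K$, let
\[
 R=\frac1{10K},\qquad \psi=-\log|z|+K(|z|+2\delta),\qquad
 \|f\|_s=\|e^{s\psi}f\|_{L^2(O)} .
\]
In $O$ we have $0\le K(|z|+2\delta)\le\frac12$ and
$\Delta\psi=K(|z|^{-1}+2\Delta\delta)$. Hence, for $K$ large,
\begin{equation}\label{eq:psi}
 \frac1{|z|}\le e^\psi\le\frac2{|z|},\qquad
 |\nabla\psi|\le2e^\psi,\qquad \Delta\psi\ge\frac K4e^\psi .
\end{equation}
If $x\in\partial D\cap B_R$, the disc of radius $\rho_0$ centred at
$x-\rho_0\nabla\delta(x)$ lies in $D$ and so omits the origin. This
means that $x\cdot\nabla\delta\le|x|^2/(2\rho_0)$. Therefore, for $K$
large,
\begin{equation}\label{eq:sign}
 \nabla\psi\cdot\nabla\delta\ge-\frac1{2\rho_0}+K\ge0
 \quad\text{on }\partial D\cap B_R .
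\end{equation}

Let $f\in C^1(\overline O)$ be real on $\partial D$ and vanish near $0$
and near $\partial B_R$. Let $s\ge1$ and $\Phi=e^{s\psi}f$. Expanding
the squares, we find
\begin{align*}
 e^{2s\psi}\big(|\db f|^2-|\partial f+2sf\partial\psi|^2\big)
 &=|\db\Phi-s\Phi\db\psi|^2-|\partial\Phi+s\Phi\partial\psi|^2\\
 &=-\det\nabla\Phi-\frac s2\nabla\psi\cdot\nabla|\Phi|^2 .
\end{align*}
The Jacobian has integral
$\int_{\partial O}\operatorname{Re}\Phi\,d(\operatorname{Im}\Phi)=0$.
Integrate the last term by parts. The outer normal of $O$ on
$\partial D$ is $-\nabla\delta$, so the boundary term is nonnegative by
\eqref{eq:sign}. With \eqref{eq:psi} we obtain
\[
 \|\db f\|_s^2\ge\|\partial f+2sf\partial\psi\|_s^2
 +\frac{Ks}8\|f\|_{s+1/2}^2 .
\]
In particular,
\begin{equation}\label{eq:C1}
 \|f\|_{s+1/2}\le3(Ks)^{-1/2}\|\db f\|_s
\end{equation}
and $\|\partial f\|_s\le\|\db f\|_s+2s\|f\|_{s+1}$. We estimate
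$\|f\|_{s+1}$ by \eqref{eq:C1} with $s+\frac12$ in place of $s$. Since
$e^\psi\ge K$, we also have
$\|\cdot\|_s\le K^{-1/2}\|\cdot\|_{s+1/2}$. This gives
\begin{equation}\label{eq:C2}
 \|\partial f\|_s\le7(s/K)^{1/2}\|\db f\|_{s+1/2}.
\end{equation}

\medskip\noindent\emph{Step 3: absorption.}
Let $\chi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ for
$r/2\le|z|\le R/2$ and to $0$ for $|z|\le r/4$ and $|z|\ge3R/4$, with
$\|\nabla\chi\|_{L^2}\le C$. Put $Y=\chi Z$ and
$W=|Y|+|\nabla\chi||Z|$. By \eqref{eq:system},
\[
 |\db Y_1|\le AW,\qquad |\db Y|\le A\big(W+|\partial Y_1|\big).
\]
Applying \eqref{eq:C1} to each component of $Y$ and then \eqref{eq:C2}
to $Y_1$, we get
\[
 \|Y\|_{s+1/2}\le\frac{3A}{(Ks)^{1/2}}\big(\|W\|_s+\|\partial Y_1\|_s\big)
 \le\frac{24A^2}K\|W\|_{s+1/2}.
\]
Fix $K\ge48A^2$, large enough also for Step 2 and for $R\le\rho_0/2$.
Then $\|Y\|_s\le\big\||\nabla\chi|Z\big\|_s$ for all $s\ge\frac32$. By
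\eqref{eq:psi}, $e^\psi\ge8/R$ in $B_{R/8}$, whereas $e^\psi\le8/r$ and
$e^\psi\le4/R$ on the inner and the outer part of the support of
$\nabla\chi$, respectively. Hence
\[
 \|Z\|_{L^2(O\cap B_{R/8})}\le
 C(R/r)^s\sup_{B_{r/2}}|Z|+C2^{-s}\sup_O|Z| .
\]
For $0\le s<\frac32$ this inequality is trivial. By \eqref{eq:int},
$\sup_{B_{r/2}}|Z|\le Cr^{-3}\|\nabla^2u\|_{L^2(B_r)}$, and
\eqref{eq:three} follows.
\end{proof}

A \emph{chain} in an open set $O$ is a sequence of discs
$B_{\varrho_k}(y_k)$, $1\le k\le J$, such that
\[
 \varrho_k\le R/32,\qquad B_{64\varrho_k}(y_k)\subset O,\qquad
 B_{\varrho_{k+1}}(y_{k+1})\subset B_{2\varrho_k}(y_k).
\]
Let $\varrho\le R/32$, and let $V\subset O$ be connected, of diameter
at most $C$, and at distance at least $64\varrho$ from $\partial O$.
Then any two points of $V$ are the first and last centres of a chain of
at most $C\varrho^{-2}$ discs of radius $\varrho$. Indeed, in a
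shortest sequence of points of $V$ joining them with steps at most
$\varrho$, the points $y_1,y_3,y_5,\dots$ are $\varrho$-separated.

\begin{prop}[Propagation of Smallness]\label{prop:chain}
Let $u$ be a solution in $O$ with $|\nabla^2u|\le1$. Suppose that
$|\nabla^2u|\le\kappa\le1$ in the first disc of a chain of $J$ discs in
$O$, and let $g$ be the first order Taylor polynomial of $u$ at $y_1$.
Then, in the last disc,
\[
 |u-g|+|\nabla(u-g)|+|\nabla^2u|\le CJ^2\kappa^{6^{-J}} .
\]
\end{prop}

\begin{proof}
Let $\varrho\le R/32$, $B_{64\varrho}(y)\subset O$ and
$H=\sup_{B_\varrho(y)}|\nabla^2u|$. If $\varrho=R/32$, then
\eqref{eq:three} with $D=\emptyset$, $r=\varrho$, together with
\eqref{eq:int}, gives
$\sup_{B_{2\varrho}(y)}|\nabla^2u|\le C(32^sH+2^{-s})$. Choosing
$64^{-s}=H$, or letting $s\to\infty$ if $H=0$, we obtain
\[
 \sup_{B_{2\varrho}(y)}|\nabla^2u|\le CH^{1/6}.
\]
For smaller $\varrho$ the same inequality follows by a dilation, which
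preserves the bounds on the Lam\'e moduli. By iteration,
$|\nabla^2u|\le C\kappa^{6^{-k}}$ in $B_{2\varrho_k}(y_k)$, with $C$
independent of $k$. Now integrate twice along the polygon through the
centres.
\end{proof}

The next proposition provides the lower bound for the energy. The disc
in its statement may be arbitrarily close to $\partial D$.

\begin{prop}[Finite Vanishing Rate]\label{prop:lower}
There is $N\geq1$, depending only on the a priori data, such that the
solution $w$ of \eqref{eq:bvp} satisfies
\[
 \int_{B_r(x_0)}|\nabla^2w|^2\ge cr^N
\]
whenever $x_0\in\Omega_{1/2}$, $0<r\le R/8$ and
$B_r(x_0)\cap\overline D=\emptyset$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:trace}
 1=\|m\|_{H^{-1/2}(\partial\Omega)}\le C\|\nabla^2w\|_{L^2(\Omega)} .
\end{equation}
By \eqref{eq:Sigma} there is a function $\beta$ on $\Gamma$, vanishing
on $\Sigma$, with $\int_\Gamma\beta=1$ and $\|\beta\|_{C^1}\le C$.
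Given $\xi\in H^{1/2}(\partial\Omega,\R^2)$, the field
$\xi'=\xi-(\int_\Gamma\xi\cdot\tau)\beta\tau$ has zero circulation on
$\Gamma$. The trace theorem therefore provides $\phi\in H^2(\Omega)$,
supported within distance $\rho_0$ of $\Gamma$, with $\nabla\phi=\xi'$
on $\Gamma$ and $\|\phi\|_{H^2}\le C\|\xi\|_{H^{1/2}}$. As $\xi'=\xi$
on the support of $m$, \eqref{eq:weak} gives
$|\int_{\partial\Omega}m\cdot\xi|\le C\|\nabla^2w\|_{L^2}\|\xi\|_{H^{1/2}}$,
which is \eqref{eq:trace}.

Take $\phi=w$ in \eqref{eq:weak}. By \eqref{eq:trace} and \eqref{eq:M},
$c\le F\|\nabla w\|_{L^2(\partial\Omega)}$. Let $0<\sigma\le R/16$.
Integrating along the normals and using \eqref{eq:reg}, we deduce
\begin{equation}\label{eq:layer}
 c\le C\sup_{\partial\Omega_\sigma}|\nabla w|+C\sigma^{1/2}.
\end{equation}

Put $X=\|\nabla^2w\|_{L^2(B_{R/8}(x_0)\setminus D)}$. Let $y=x_0$ if
$\delta(x_0)>\sigma$, and $y=x_0+\sigma\nabla\delta(x_0)$ otherwise.
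Then $y\in V_\sigma$ and
$B_\sigma(y)\subset B_{R/8}(x_0)\setminus\overline D$, so that
$|\nabla^2w|\le C_\sigma X$ in $B_{\sigma/2}(y)$ by \eqref{eq:int}. In
$\Omega_{\sigma/2}\setminus\overline D$ we have
$|\nabla^2w|\le C_\sigma$, and chains of at most $C_\sigma$ discs join
$y$ to all points of $V_\sigma$. Proposition \ref{prop:chain} thus
bounds the oscillation of $\nabla w$ on $\overline{V_\sigma}$ by
$C_\sigma X^{\theta_\sigma}$. This set contains $\partial\Omega_\sigma$
and also the curve $\{\delta=\sigma\}$, on which
$|\nabla w|\le C\sigma$. So \eqref{eq:layer} becomes
\[
 c\le C\sigma^{1/2}+C_\sigma X^{\theta_\sigma}.
\]
Fixing $\sigma$ small, we conclude that $X\ge c$. Finally,
\eqref{eq:three} and \eqref{eq:reg} give
\[
 c\le C(R/r)^{s+3}\|\nabla^2w\|_{L^2(B_r(x_0))}+C2^{-s},
\]
and it suffices to fix $s$ so large that $C2^{-s}\le c/2$.
\end{proof}

We now compare the two solutions. Write
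\[
 d=d_{\mathcal H}(\overline{D_1},\overline{D_2}),\qquad
 \delta_i=\dist(\cdot,D_i)\quad(i=1,2),\qquad [f]=|f|+|\nabla f| .
\]
For $0<t\le\rho_0/2$ let $G_t$ be the component of
$\{x\in\Omega:\delta_1(x)>t,\ \delta_2(x)>t\}$ whose boundary contains
$\Gamma$.

\begin{prop}[Continuation from Cauchy Data]\label{prop:cauchy}
Assume \eqref{eq:data} with $\epsilon\le1$, and let $d>0$,
$0<t\le\rho_0/2$. There is $g\in\mathcal A$ such that
\[
 [w_1-w_2-g]\le\Lambda\epsilon^{1/\Lambda}
 \quad\text{in }G_t\cap\Omega_{\rho_0},
\]
with $\Lambda=\exp(Ct^{-2})$. If $d\le d_0$, where $d_0>0$ depends only
on the a priori data, one can take $\Lambda=t^{-C}$.
\end{prop}

\begin{proof}
Let $u=w_1-w_2-g_0$, where $g_0$ attains the minimum in
\eqref{eq:data}. Put $\mathcal B=B_{\rho_0}(P_0)$ and
$x^\pm=P_0\pm\frac{\rho_0}4n(P_0)$.

\medskip\noindent\emph{Step 1: smallness near $x^-$.}
Let $\tilde u$ equal $u$ in $\mathcal B\cap\Omega$ and $0$ in
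$\mathcal B\setminus\Omega$. Taylor's formula along the normals,
\eqref{eq:data} and \eqref{eq:reg} give
$\|\tilde u\|_{L^2(\mathcal B)}\le C$. Let
$\phi\in C_0^\infty(\mathcal B)$ and $S=\PP\nabla^2\phi$. By
\eqref{eq:weak} for $w_1$ and $w_2$, $\int_\Omega S\cdot\nabla^2u=0$.
Integrating by parts twice in $\Omega$ and once along $\Sigma$, we get
\[
 \int_{\mathcal B}\tilde u\,L\phi=\int_\Sigma
 u\big(\dv S\cdot n+\partial_\tau(Sn\cdot\tau)\big)-(Sn\cdot n)\partial_nu .
\]
Consequently
\[
 \Big|\int_{\mathcal B}\tilde u\,L\phi\Big|
 \le C\epsilon\|\phi\|_{H^4(\mathcal B)}
 \le C\epsilon\|L\phi\|_{L^2(\mathcal B)} .
\]
The last inequality follows from the coercivity bound
$\|\phi\|_{H^2}\le C\|L\phi\|_{L^2}$, the identity
$\|\nabla^4\phi\|_{L^2}=\|\Delta^2\phi\|_{L^2}$ and interpolation.

Let $u_0$ be the orthogonal projection of $\tilde u$ onto the closure
of $L(C_0^\infty(\mathcal B))$ in $L^2(\mathcal B)$. Then
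$\|u_0\|_{L^2}\le C\epsilon$, and $u_1=\tilde u-u_0$ is a solution in
the whole of $\mathcal B$, with $\|u_1\|_{L^2}\le C$. Outside $\Omega$
we have $u_1=-u_0$. By \eqref{eq:int}, $|\nabla^2u_1|$ is at most $C$
in $B_{\rho_0/2}(P_0)$ and at most $C\epsilon$ in $B_{\rho_0/8}(x^+)$.
Proposition \ref{prop:chain}, applied along the segment from $x^+$ to
$x^-$, gives $|\nabla^2u_1|\le C\epsilon^\theta$ in a disc $B_c(x^-)$.
In $\mathcal B\cap\Omega$ the function $u_0=u-u_1$ is a solution too,
so \eqref{eq:int} applies to it. Therefore
\begin{equation}\label{eq:start}
 |\nabla^2u|\le C\epsilon^\theta\quad\text{in }B_c(x^-).
\end{equation}

\medskip\noindent\emph{Step 2: counting discs.}
In $O=\Omega_{\rho_0/16}\setminus\overline{D_1\cup D_2}$, $u$ is a
solution with $|\nabla^2u|\le C$. Suppose that $x^-$ can be joined to
every $x\in G_t\cap\Omega_{\rho_0}$ by a chain in $O$ of at most $J$
discs, the first of which lies in $B_c(x^-)$. Then \eqref{eq:start} and
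Proposition \ref{prop:chain} give the assertion with $\Lambda=C6^J$.

The set $G_t\cap\Omega_{\rho_0/8}$ is connected, because paths in $G_t$
can be pushed away from $\partial\Omega$ along the normals. It contains
$x^-$ and has distance at least $ct$ from $\partial O$. So we can
always take $J\le Ct^{-2}$.

It remains to show that $J\le C\log(1/t)$ is possible when
$d\le d_0\le\rho_0/16$. Note that $|\delta_1-\delta_2|\le d$. Hence the
connected set $V=\{x\in\Omega_{\rho_0/8}:\delta_1(x)>\rho_0/8\}$, which
contains $x^-$, has distance at least $\rho_0/16$ from $\partial O$,
and its points are reached with $C$ discs of a fixed radius. For
$x\in(G_t\cap\Omega_{\rho_0})\setminus V$ consider the segment
\[
 y(\sigma)=x+\sigma\nabla\delta_1(x),\qquad 0\le\sigma\le\rho_0/2 .
\]
It ends in $V$, and $\delta_1(y(\sigma))=\delta_1(x)+\sigma>t+\sigma$.
We claim that
\begin{equation}\label{eq:cone}
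 \delta_2(y(\sigma))\ge t+\sigma/4 .
\end{equation}
For $\sigma\ge4d$ this follows from $\delta_2\ge\delta_1-d$. Let
$f(\sigma)$ be the signed distance of $y(\sigma)$ from $\partial D_2$.
Then $|f''|\le C$, $t<f(0)\le\delta_1(x)+d$ and
$f(4d)\ge\delta_1(x)+3d$. Thus $f'\ge\frac12$ at some point of
$[0,4d]$, and $f'\ge\frac14$ on all of $[0,4d]$ if $d_0$ is small. This
proves \eqref{eq:cone}.

We can therefore continue the chain from $y(\rho_0/2)$ to $x$ with
centres $y(\sigma_k)$, radii $\varrho_k=c(t+\sigma_k)$ and
$\sigma_{k+1}=\max\{\sigma_k-\varrho_k,0\}$. The numbers $t+\sigma_k$
decrease geometrically until $\sigma_k=0$, so $C\log(1/t)$ discs
suffice.
\end{proof}

\begin{prop}[Energy Estimate]\label{prop:energy}
Let $0<t\le\rho_0/2$. If $[w_1-w_2-g]\le t$ in
$G_t\cap\Omega_{\rho_0}$ for some $g\in\mathcal A$, then
\[
 \int_{D_2\setminus\overline{D_1}}|\nabla^2w_1|^2\le Ct .
\]
\end{prop}

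\begin{proof}
By \eqref{eq:reg} and the clamped conditions, $[w_i]\le Ct$ where
$\delta_i\le2t$. Hence, at points of $\overline{G_t}$,
\begin{equation}\label{eq:two}
 [w_1]\le Ct\ \text{ if }\delta_1\le2t,\qquad
 [w_1-g]\le Ct\ \text{ if }\delta_2\le2t .
\end{equation}
Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,\frac43]$ and to $1$ on $[\frac53,\infty)$, and put
$\vartheta_i=\vartheta(\delta_i/t)$. We choose a cut-off
$\chi\in C^2(\Omega)$ and a function $f\in w_1+\mathcal A$ such that
$\nabla\chi$ is supported in $G_t\cap\{\min(\delta_1,\delta_2)<2t\}$
and $[f]\le Ct$ on its support. The choice depends on the position of
the connected ring $\mathcal N=\{t<\delta_2<2t\}$.

\smallskip
\emph{Case i) $\mathcal N\subset G_t$.} Take $\chi=1-\vartheta_2$ and
$f=w_1-g$. The second bound in \eqref{eq:two} applies.

\emph{Case ii) $\mathcal N\cap G_t=\emptyset$.} Take
$\chi=1-\vartheta_1\vartheta_2$ in $G_t$, $\chi=1$ in
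$\Omega\setminus G_t$, and $f=w_1$. The first bound in \eqref{eq:two}
applies.

\emph{Case iii) $\mathcal N$ meets $\partial G_t$.} At a common point
we have $\delta_1=t$, so both bounds in \eqref{eq:two} hold. Thus
$[g]\le Ct$ at that point and, $g$ being affine, in all of $\Omega$.
Take $\chi$ and $f$ as in case ii).

\smallskip
In each case $0\le\chi\le1$, $\chi=1$ in $D_2$, $\chi$ is constant in
$D_1$, and $\chi=0$ near $\Gamma$. So $\phi=\chi f$ is admissible in
\eqref{eq:weak} for $w_1$, and the right-hand side vanishes. Let
$S=\PP\nabla^2w_1$. Integrating by parts the term containing
$\nabla^2\chi$, we obtain
\[
 \int_\Omega\chi\,S\cdot\nabla^2w_1
 =\int_\Omega\nabla\chi\cdot\big(f\dv S-S\nabla f\big).
\]
The support of $\nabla\chi$ has area at most $Ct$. On it
$|\nabla\chi|\le C/t$, $[f]\le Ct$, and $|S|+|\dv S|\le C$ by
\eqref{eq:reg}. The right-hand side is therefore at most $Ct$, and the
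positivity of $\PP$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Since $d\le M_1$, we may assume that $\epsilon\le\frac12$ and $d>0$.
Exchanging the indices if necessary, we find $x\in\overline{D_2}$ with
$\delta_1(x)=d$. Let $r=cd\le\min\{d/2,R/8\}$. The point $x$ lies in
the closure of an open disc of radius $r$ contained in $D_2$. This disc
lies in $B_d(x)$ and hence misses $\overline{D_1}$. By Proposition
\ref{prop:lower},
\[
 \int_{D_2\setminus\overline{D_1}}|\nabla^2w_1|^2\ge cd^N .
\]
Choose $t=c_1d^N$, with a constant $c_1$ so small that $t\le\rho_0/2$
and the conclusion of Proposition \ref{prop:energy} is false. Then its
hypothesis is false too, and Proposition \ref{prop:cauchy} gives
\[
 \Lambda\epsilon^{1/\Lambda}>t .
\]
If $d\le d_0$ we have $\Lambda=t^{-C}$. If $d>d_0$, then
$c_1d_0^N\le t\le\frac12$, so $\Lambda$ is bounded by a constant and
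again $\Lambda\le t^{-C}$. In both cases
\[
 |\log\epsilon|<\Lambda\log(\Lambda/t)\le t^{-C}=(c_1d^N)^{-C}.
\]
Hence $d\le C|\log\epsilon|^{-\eta}$, which for $\epsilon\le\frac12$ is
equivalent to \eqref{eq:main}.
\end{proof}

\end{document}
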